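\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title[Dimension and Homeomorphisms of the Pseudoarc]{The Autohomeomorphism Group of the Pseudoarc is One Dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We prove that the autohomeomorphism group of the pseudoarc has topological dimension exactly one, as does its countable power.  In particular it is not infinite dimensional, which settles an old problem in continuum theory.  The same holds for every nondegenerate continuum whose small subcontinua are pseudoarcs or points, including the pseudocircle and the circle of pseudoarcs.
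\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The autohomeomorphisms of a compactum $X$ form a Polish group $\sH(X)$, and a basic invariant of this group is its topological dimension.  In the two most familiar situations this is easy to find.  If $X$ is a manifold of positive dimension then isotopies with disjoint supports produce cubes of every dimension in $\sH(X)$.  If $X$ is zero dimensional then so is $\sH(X)$, as the stabilisers of clopen sets are clopen.  Intermediate behaviour is harder to detect.  Brechner showed in \cite{Bre66} that the groups of the Menger curve and the Sierpi\'nski carpet have positive dimension, even though clopen sets separate their points.  Almost thirty years passed before Oversteegen and Tymchatyn proved in \cite{OT94} that this dimension is one, using their notion of almost zero dimensionality.  A simpler approach was then found by Levin and Pol in \cite{LP97}.

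For the pseudoarc $P$ the corresponding problem has been more stubborn.  The group $\sH(P)$ is certainly rich.  It acts transitively on $P$, by Bing's theorem in \cite{Bing48}, and it moves any surjection of $P$ onto an arc arbitrarily close to any other, as shown by Irwin and Solecki in \cite{IS06}.  More recently, Bice and Malicki obtained homeomorphisms in \cite{BM} by intersecting ever thinner relations and used this to find a dense conjugacy class in $\sH(P)$, a result extended to diagonal conjugacy by Po\'or and Solecki in \cite{PS25}.  On the other hand, Lewis proved in \cite{Lew83b} that $\sH(P)$ contains no nondegenerate continuum.  This by itself says nothing about dimension, as Polish spaces without nondegenerate continua exist in all dimensions.  Finding the dimension of $\sH(P)$, or just deciding whether it is finite, is a problem which goes back to the work of Brechner and Lewis -- see \cite{Lew83a} and \cite{Lew99}.

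We show here that the dimension is exactly one.  More generally, $\sH(X)$ and $\sH(X)^\omega$ are one dimensional for every nondegenerate continuum $X$ whose sufficiently small subcontinua are all pseudoarcs or points (Theorem \ref{Main}).  This covers the pseudocircle, the pseudosolenoids and the circle of pseudoarcs.  Together with the classification in \cite{HO16}, it thus determines the dimension of the autohomeomorphism group of every homogeneous plane continuum.

The upper bound cannot come from almost zero dimensionality, as it turns out that clopen sets do not separate the points of these groups.  It comes instead from a uniform version of Lewis's theorem.  If we deform a homeomorphism in very small steps then no point can travel far unless it almost collides with a neighbouring point.  Ruling out near collisions thus defines large open subsets of $\sH(X)$ which break into small pieces.  A criterion modelled on that of Levin and Pol then shows that the dimension is at most one.

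For the lower bound we have no continua in $\sH(X)$ to work with.  We use instead the sets of homeomorphisms which match up two decompositions of $X$ into pseudoarcs in a prescribed way.  The basic tool is a controlled version of the lifting theorems of Bing and Jones in \cite{BJ59} and Lewis in \cite{Lew84} and \cite{Lew85}.  We prove this by thinning out relations in both directions, much as in \cite{BM}.  It allows us to show that a clopen set dividing one of these sets of homeomorphisms would have to divide arbitrarily small ones inside it, which completeness forbids.

\section{Chains, Brittle Spaces and Dimension}

\subsection{Preliminaries}

We begin by fixing our conventions and listing the results we quote.

\subsubsection{Metric Spaces}

All our spaces are separable metric spaces.  Metrics are denoted by $d$ and finite products carry the maximum metric.  We write $B(x,r)$ and $\overline{B}(x,r)$ for open and closed balls, $d_H$ for the Hausdorff metric and
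\[d(A,B)=\inf\{d(a,b):a\in A\text{ and }b\in B\},\]
where $\inf\emptyset=\infty$.  A \emph{$\theta$-chain} is a finite sequence $y_0,\ldots,y_n$ with $d(y_i,y_{i+1})<\theta$, for all $i<n$.  An \emph{$\varepsilon$-map} is a continuous function whose fibres all have diameter less than $\varepsilon$.  If $q$ is a real valued $\varepsilon$-map on a compactum then compactness yields $\gamma>0$ such that
\begin{equation}\label{EpsMap}
    |q(y)-q(y')|<2\gamma\qquad\Rightarrow\qquad d(y,y')<\varepsilon.
\end{equation}

A space $Y$ has $\dim Y\leq0$ if it has a basis of clopen sets, and $\dim Y\leq1$ if it has a basis of open sets whose boundaries have dimension at most $0$.  This inductive dimension agrees with covering dimension and does not increase on passing to subspaces -- see \cite{Eng95}.

For any compactum $X$, we give $\sH(X)$ the supremum metric $d(g,h)=\max_{x\in X}d(g(x),h(x))$.  The same topology is induced by the complete metric
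\[d^*(g,h)=d(g,h)+d(g^{-1},h^{-1}).\]

\subsubsection{Continua}

A \emph{continuum} is a non-empty connected compactum, and it is \emph{nondegenerate} if it has more than one point.  The subcontinua of a compactum $X$ form a compactum $\sC X$ under $d_H$.  We use the following standard facts, for which see \cite{Nad92}.
\begin{enumerate}
    \item If $\theta_n\rightarrow0$ then any Hausdorff limit of $\theta_n$-chains in a compactum is a continuum.
    \item (Boundary bumping) If $N$ is a proper closed subset of a continuum then every component of $N$ meets the boundary of $N$.
    \item (Cut wire) If no subcontinuum of a compactum $Z$ meets both of the closed sets $A_0$ and $A_1$ then $Z$ is a disjoint union of closed sets $Z_0\supseteq A_0$ and $Z_1\supseteq A_1$.
\end{enumerate}

A continuum is \emph{chainable} if it has real valued $\varepsilon$-maps, for all $\varepsilon>0$.  It is \emph{hereditarily indecomposable} if any two intersecting subcontinua are comparable under inclusion.  A \emph{pseudoarc} is a nondegenerate continuum with both properties, so nondegenerate subcontinua of pseudoarcs are again pseudoarcs.  A continuous map is \emph{monotone} if its fibres are connected.  We need just two further results about pseudoarcs.

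\begin{theorem}[\cite{Bing51}]\label{Bing}
    Any two pseudoarcs are homeomorphic, and every nondegenerate monotone image of a pseudoarc is a pseudoarc.
\end{theorem}

\begin{theorem}[{\cite[\S4]{IS06}}]\label{IS}
    If $p:L\rightarrow\R$ and $q:L'\rightarrow\R$ are continuous functions on pseudoarcs with $p[L]=q[L']$ then, for every $\gamma>0$, there is a homeomorphism $k:L\rightarrow L'$ with $|p-q\circ k|<\gamma$.
\end{theorem}

Let us call a compactum \emph{pseudolinear} if all its nondegenerate subcontinua are pseudoarcs.  A pseudolinear compactum has real valued $\varepsilon$-maps, for all $\varepsilon>0$.  Indeed, each component has one, and any continuous extension of it remains an $\varepsilon$-map on some clopen neighbourhood of that component.  We can then pass to a finite clopen partition and translate the ranges to make them disjoint.

We call a nondegenerate continuum $X$ \emph{locally pseudolinear} if all its nondegenerate subcontinua of diameter less than some fixed $c_X>0$ are pseudoarcs.

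\subsection{Brittle Spaces}

Let us call a subset $N$ of a metric space \emph{$\eta$-brittle} if, for some $\theta>0$, every $\theta$-chain in $N$ has diameter at most $\eta$.

\begin{definition}
    A metric space is \emph{brittle} if, for every $\eta>0$, it is the union of an increasing sequence of open $\eta$-brittle subsets.
\end{definition}

Note that subspaces of brittle spaces are brittle.  This notion is a variant of the condition in \cite{LP97}, which concerns subsets of a compactum having neighbourhoods that contain only small continua.  As we have no ambient compactum, we prove the resulting bound on dimension directly.

\begin{lemma}\label{Step}
    Say $W$ is brittle, $\eta>0$ and $A,B\subseteq W$ satisfy $d(A,B)>0$.  Then we have disjoint open sets $A'\supseteq A$ and $B'\supseteq B$, together with a family $\mathcal{V}$ of disjoint open sets of diameter at most $2\eta$ covering $W\setminus(A'\cup B')$, such that
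    \[d(A'\cap V,B'\cap V)>0,\qquad\text{for all }V\in\mathcal{V}.\]
\end{lemma}

\begin{proof}
    We may assume $3\eta\leq d(A,B)$.  Take open $\eta$-brittle sets $N_1\subseteq N_2\subseteq\ldots$ covering $W$, with corresponding constants $\theta_j$, and let
    \[F_j=\{y\in W:d(y,W\setminus N_j)\geq1/j\}\qquad\text{and}\qquad c_j=\min\{\eta,\theta_1,\ldots,\theta_j,\tfrac{1}{j}-\tfrac{1}{j+1}\}.\]
    The sets $F_j\subseteq N_j$ increase and cover $W$, the numbers $c_j$ are non-increasing and
    \begin{equation}\label{Shells}
        d(F_j,W\setminus F_{j+1})\geq c_j.
    \end{equation}
    Define the \emph{rank} of $y\in W$ to be the least $j$ with $y\in F_j$.  Divide the points of rank $j$ into \emph{cells}, where two points lie in the same cell when they are joined by a $\theta_j$-chain of points of rank $j$.  Each cell has diameter at most $\eta$.  Call a cell even or odd according to its rank.

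    Let $A^+$ be the union of $A$ with all even cells $C$ such that $d(C,A)<\eta$, and let $B^+$ be the union of $B$ with all the other even cells.  Say $y$ and $z$ have ranks $i\leq j$.  We claim that $d(y,z)\geq c_i$ whenever
    \begin{enumerate}
        \item $y$ and $z$ lie in different cells of the same parity, or
        \item one of them lies in $A^+$ and the other in $B^+$.
    \end{enumerate}
    In the first case, either $i=j$ and $d(y,z)\geq\theta_i$, or $j\geq i+2$ and \eqref{Shells} applies.  The second case reduces to the first once we note that $d(A,B^+)\geq\eta$ and $d(A^+,B)\geq\eta$.

    To each point of rank $j$ attach the open ball around it of radius $c_j/3$.  In either case above, the balls attached to $y$ and $z$ are then at least $c_i/3$ apart.  For any $E\subseteq W$, let $E^*$ be the union of the balls attached to its points, and set
    \[A'=(A^+)^*,\qquad B'=(B^+)^*\qquad\text{and}\qquad\mathcal{V}=\{C^*:C\text{ is an odd cell}\}.\]
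    By the claim, $A'\cap B'=\emptyset$ and the members of $\mathcal{V}$ are disjoint.  These members have diameter at most $2\eta$ and cover $W\setminus(A^+\cup B^+)$.  Finally, say $C$ is an odd cell of rank $j$.  By \eqref{Shells}, $C^*\subseteq F_{j+1}$ and only the balls attached to points of rank at most $j+2$ can meet $F_{j+1}$.  Thus $d(A'\cap C^*,B'\cap C^*)\geq c_{j+2}/3$.
\end{proof}

The last property in the lemma is what allows us to apply it again inside each $V\in\mathcal{V}$.

\begin{theorem}\label{BrittleDim}
    Every brittle space $Y$ has $\dim Y\leq1$.
\end{theorem}

\begin{proof}
    Take $y\in Y$ and $r>0$.  We recursively define disjoint open sets $A_k$ and $B_k$ and a disjoint family $\mathcal{W}_k$ of open sets covering $Y\setminus(A_k\cup B_k)$ such that $d(A_k\cap W,B_k\cap W)>0$, for all $W\in\mathcal{W}_k$.  Start with $A_0=B(y,r)$, $B_0=Y\setminus\overline{B}(y,2r)$ and $\mathcal{W}_0=\{Y\}$.  At stage $k$, apply Lemma \ref{Step} in each $W\in\mathcal{W}_k$ to $A_k\cap W$, $B_k\cap W$ and $\eta=2^{-k}$, obtaining $A'_W$, $B'_W$ and $\mathcal{V}_W$.  As the members of $\mathcal{W}_k$ are open and disjoint, we can continue with
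    \[A_{k+1}=A_k\cup\bigcup_{W\in\mathcal{W}_k}A'_W,\qquad B_{k+1}=B_k\cup\bigcup_{W\in\mathcal{W}_k}B'_W\qquad\text{and}\qquad\mathcal{W}_{k+1}=\bigcup_{W\in\mathcal{W}_k}\mathcal{V}_W.\]

    Now $A=\bigcup_kA_k$ and $B=\bigcup_kB_k$ are disjoint open sets with $y\in A\subseteq\overline{B}(y,2r)$.  The boundary of $A$ misses $A\cup B$ and is thus covered by each $\mathcal{W}_k$.  So it has partitions into arbitrarily small relatively clopen sets and hence has dimension at most $0$.
\end{proof}

\begin{corollary}\label{BrittlePower}
    Every bounded brittle space $Y$ has $\dim Y^\omega\leq1$.
\end{corollary}

\begin{proof}
    Give $Y^\omega$ the metric $\sup_n2^{-n}d(y_n,z_n)$.  For any $\eta>0$, take $m$ with $2^{-m}\diam(Y)\leq\eta$.  If $(N_j)$ is an increasing sequence of open $\eta$-brittle sets covering $Y$ then the sets $N_j^m\times Y^{\omega\setminus m}$ form such a sequence for $Y^\omega$.  So $Y^\omega$ is also brittle.
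\end{proof}

\subsection{Collisions}

Two points which move in a pseudoarc without colliding can never leave a continuum that joins their initial positions.  The second half of the following proof is just the fact from \cite{Lel64} that chainable continua have span zero.

\begin{proposition}\label{Collision}
    Say $P$ is a pseudoarc and $K\subseteq P$ and $Z\subseteq P\times P$ are continua.  If $Z$ meets $K\times K$ but misses the diagonal then $Z\subseteq K\times K$.
\end{proposition}

\begin{proof}
    The two projections $Z_0$ and $Z_1$ of $Z$ both meet $K$.  If one of them is not contained in $K$ then it contains $K$ and hence meets the other.  So they are comparable, say $Z_0\subseteq Z_1$.  Take any $\varepsilon$-map $q:P\rightarrow\R$.  The function $q(y)-q(x)$ of $(x,y)\in Z$ is non-negative when $y$ maximises $q$ on $Z_1$ and non-positive when $y$ minimises it.  It therefore vanishes at some $(x,y)\in Z$, and then $d(x,y)<\varepsilon$.  As $\varepsilon$ was arbitrary, $Z$ meets the diagonal, a contradiction.
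\end{proof}

Compactness turns this into a statement about chains.

\begin{lemma}\label{ChainCollision}
    Say $X$ is locally pseudolinear, $0<4\eta<c_X$ and $\delta>0$.  Then we have $\theta>0$ with the following property.  If $(u_0,v_0),\ldots,(u_n,v_n)$ is a $\theta$-chain in $X\times X$ such that
    \begin{enumerate}
        \item $d(u_i,v_i)\geq\delta$, for all $i\leq n$, and
        \item $u_0$ and $v_0$ lie in a continuum contained in $\overline{B}(u_0,\eta)$,
    \end{enumerate}
    then $d(u_0,u_i)<2\eta$, for all $i\leq n$.
\end{lemma}

\begin{proof}
    If not then we have counterexamples with $\theta\rightarrow0$.  Stop each of them at the first pair which has a coordinate outside $B(u_0,2\eta)$.  Along a subsequence, the initial pairs converge to some $(u,v)$, the continua in (2) converge to a continuum $K\subseteq\overline{B}(u,\eta)$, and the chains converge to a continuum $Z\subseteq\overline{B}(u,2\eta)\times\overline{B}(u,2\eta)$.  Note $(u,v)\in Z\cap(K\times K)$ and $Z$ misses the diagonal, by (1).  The union of $K$ with the two projections of $Z$ is thus a nondegenerate continuum of diameter at most $4\eta$ and hence a pseudoarc.  So $Z\subseteq K\times K$, by Proposition \ref{Collision}.  But some point of $Z$ has a coordinate at distance $2\eta$ from $u$, a contradiction.
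\end{proof}

\begin{theorem}\label{HBrittle}
    If $X$ is locally pseudolinear then $\sH(X)$ is brittle.
\end{theorem}

\begin{proof}
    Take any $\eta>0$ with $4\eta<\min(c_X,\diam(X))$.  For each $j\geq1$, let $N_j$ consist of those $g\in\sH(X)$ for which we have some $\varepsilon>0$ such that, for all $x,y\in X$,
    \begin{align}
        d(x,y)\leq\varepsilon\qquad&\Rightarrow\qquad d(g(x),g(y))<\eta,\label{Near}\\
        d(x,y)\geq\varepsilon\qquad&\Rightarrow\qquad d(g(x),g(y))>1/j.\label{Far}
    \end{align}
    For fixed $\varepsilon$ these are open conditions on $g$, by compactness, so $(N_j)$ is an increasing sequence of open sets.  Every $g\in\sH(X)$ satisfies \eqref{Near} for some $\varepsilon$ and then, being injective, satisfies \eqref{Far} for some $j$.  It thus suffices to show that each $N_j$ is $4\eta$-brittle.

    Take $\theta$ from Lemma \ref{ChainCollision} for $\delta=1/j$.  Let $g_0,\ldots,g_n$ be a $\theta$-chain in $N_j$, with corresponding constants $\varepsilon_0,\ldots,\varepsilon_n$, and pick $m$ such that $\varepsilon_m$ is the largest of these.  For any $x\in X$,
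    \[g_m[\overline{B}(x,\varepsilon_m)]\subseteq B(g_m(x),\eta)\neq X.\]
    So $\overline{B}(x,\varepsilon_m)\neq X$ and boundary bumping yields a continuum $L\subseteq\overline{B}(x,\varepsilon_m)$ containing both $x$ and some $y$ with $d(x,y)=\varepsilon_m$.  By our choice of $m$ and \eqref{Far}, $d(g_i(x),g_i(y))>1/j$, for all $i\leq n$.  Also $g_m(x)$ and $g_m(y)$ lie in the continuum $g_m[L]\subseteq B(g_m(x),\eta)$.  We can therefore apply Lemma \ref{ChainCollision} to the pairs $(g_i(x),g_i(y))$, read forwards and backwards from $i=m$.  This yields $d(g_i(x),g_m(x))<2\eta$, for all $i\leq n$.  As $x$ was arbitrary, the chain has diameter at most $4\eta$.
\end{proof}

Compact subsets of a brittle space are $\eta$-brittle for every $\eta$ and hence contain no nondegenerate continua.  So Theorem \ref{HBrittle} does indeed strengthen the result on $\sH(P)$ in \cite{Lew83b}.

\section{Block Relations}

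We now develop the tools needed for the lower bound.  On the subcontinua of each continuum $X$ we fix a \emph{Whitney map}, i.e.~a continuous $\mu:\sC X\rightarrow[0,\infty)$ which vanishes on singletons and is strictly increasing with respect to inclusion.  We call $\mu(M)$ the \emph{size} of $M$.  Whenever $x\in L\in\sC X$ and $0\leq r\leq\mu(L)$, some subcontinuum of $L$ of size $r$ contains $x$ (see \cite{IN99} for these facts).  By compactness, for every $\varepsilon>0$ we have $\delta>0$ such that, for all $M,L\in\sC X$,
\begin{equation}\label{Whitney}
    M\subseteq L\quad\text{and}\quad\mu(L)-\mu(M)<\delta\qquad\Rightarrow\qquad d_H(M,L)<\varepsilon.
\end{equation}
In particular, continua of small size have small diameter.

\subsection{Blocks}

Let us call a nondegenerate subcontinuum $L$ of a continuum $X$ a \emph{block} if it has a pseudolinear closed neighbourhood $N$.  Then $L$ is a pseudoarc, and every subcontinuum $K$ meeting $L$ is comparable with $L$.  Indeed, if $K\nsubseteq L$ then a component $K'$ of $K\cap N$ meeting $L$ is not contained in $L$ either, by boundary bumping.  As $K'\cup L$ is a pseudoarc, this means $L\subseteq K'\subseteq K$.

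\begin{proposition}\label{Nearby}
    For any block $L$ and $\varepsilon>0$, every continuum sufficiently close to $L$ is the image of $L$ under a homeomorphism moving each point less than $\varepsilon$.
\end{proposition}

\begin{proof}
    We may assume $\varepsilon\leq\diam(L)$.  Take a real valued $\varepsilon$-map $q$ on a pseudolinear closed neighbourhood $N$ of $L$, and take $\gamma$ as in \eqref{EpsMap}.  If $L'$ is close enough to $L$ then $L'\subseteq N$ and we have an affine bijection $\alpha:q[L]\rightarrow q[L']$ moving each point less than $\gamma$.  Theorem \ref{IS} yields a homeomorphism $k:L\rightarrow L'$ with $|\alpha\circ q-q\circ k|<\gamma$ and hence $|q-q\circ k|<2\gamma$.
\end{proof}

\begin{definition}
    A \emph{block relation} from a continuum $X$ to a continuum $Y$ is a compact set $\Phi\subseteq\sC X\times\sC Y$ of pairs of blocks such that every point of $X$ lies in the left entry of exactly one pair and every point of $Y$ lies in the right entry of exactly one pair.  We then let
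    \[\Phi_\sH=\{g:g\text{ is a homeomorphism from $X$ onto $Y$ with }g[L]=L'\text{, for all }(L,L')\in\Phi\}.\]
\end{definition}

We refer to these entries as the \emph{left} and \emph{right blocks} of $\Phi$.  As $\Phi$ is compact, their sizes and diameters are bounded away from $0$, and the pair whose left block contains $x$ depends continuously on $x$.  Every subcontinuum of $X$ is either contained in a left block or is a union of left blocks.  For any $E\subseteq\Phi$, let
\[X_E=\bigcup_{(L,L')\in E}L,\qquad Y_E=\bigcup_{(L,L')\in E}L'\qquad\text{and}\qquad\Omega_E=\bigcup_{(L,L')\in E}L\times L'.\]
These sets are compact when $E$ is closed.  We call $E$ \emph{narrow} if it is closed and both $X_E$ and $Y_E$ are pseudolinear.  By the definition of a block, every point of $\Phi$ has a narrow neighbourhood.

If $M$ is a subcontinuum of a left block $L$ and $M'$ is a subcontinuum of a right block $L'$ then we define their \emph{left} and \emph{right depths} by
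\[\lambda(M)=1-\frac{\mu(M)}{\mu(L)}\qquad\text{and}\qquad\rho(M')=1-\frac{\mu(M')}{\mu(L')},\]
adding $\Phi$ as a subscript when necessary.  These are continuous functions with compact domains.

For any $t\in(0,1)$, the continua of left depth $t$ form a compact set $X/t\subseteq\sC X$ which partitions $X$.  The natural map from $X$ onto $X/t$ is thus continuous and monotone.  We denote the image of any $A\subseteq X$ under this map by $A/t$.  If $E$ is narrow then $X_E/t$ is pseudolinear, by Theorem \ref{Bing}, as each of its subcontinua has a connected preimage contained in $X_E$.  If $E$ is also a neighbourhood of $(L,L')$ then $X_E/t$ is a neighbourhood of the nondegenerate continuum $L/t$.  So $L/t$ is a block of $X/t$, which depends continuously on $L$.

\subsection{Lifting}

Throughout this subsection we assume that
\begin{center}
    \textbf{$\Phi$ is a block relation from a continuum $X$ to a continuum $Y$.}
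\end{center}

Say $E\subseteq\Phi$ is narrow, $V\subseteq X_E\times\R$ is relatively open and $J_b\subseteq\R$ is a nondegenerate compact interval depending continuously on $b\in E$.  Let us call a continuous $a:X_E\rightarrow\R$ a \emph{solution} on $D\subseteq E$ if, for all $b=(L,L')\in D$, the graph of $a|_L$ lies in $V$ and $a[L]=J_b$.

If $D$ is closed and a continuous function $a$ is non-constant on each left block of $D$ then we can \emph{rescale} $a$ over $D$.  By this we mean that we compose each $a|_L$ with the increasing affine bijection from $a[L]$ onto $J_b$, and then extend the resulting continuous function from $X_D$ to $X_E$ by Tietze's theorem.  This changes the values on $L$ by at most $d_H(a[L],J_b)$.

\begin{lemma}\label{Gluing}
    If there is a solution on every singleton in $E$ then there is a solution on $E$.
\end{lemma}

\begin{proof}
    A solution on a closed set yields a solution on any sufficiently small closed neighbourhood of that set in $E$, by rescaling.  By compactness, it thus suffices to show that if there are solutions on closed sets $D_0$ and $D_1$ then there is one on $D=D_0\cup D_1$.

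    For $i\in\{0,1\}$, take a solution $a_i$ on a closed neighbourhood $F_i$ of $D_i$ in $E$.  Take $\gamma>0$ such that every $J_b$ is longer than $2\gamma$ and such that changing $a_i$ by at most $2\gamma$ keeps its graph over $X_{F_i}$ inside $V$.  By \eqref{Whitney}, we have $t\in(0,1)$ such that, whenever $M$ has depth $t$ in a left block $L\subseteq X_E$,
    \begin{equation}\label{Dense}
        \forall x\in L\ \exists x'\in M\ \forall i\in\{0,1\}\quad|a_i(x)-a_i(x')|<\gamma/2.
    \end{equation}
    For small $\varepsilon$, a real valued $\varepsilon$-map on $X_E/t$ is non-constant on each $L/t$.  Pulling it back and normalising it affinely on each block, we obtain a continuous function $w$ on $X_E$ which is constant on each continuum of depth $t$ and maps each left block onto $[0,1]$.  Let
    \[G=\{x\in X_E:w(x)>0\text{ and }|a_0(x)-a_1(x)|<\gamma\}.\]
    If $(L,L')\in D_0\cap D_1$ then $a_0[L]=a_1[L]$, so $a_0-a_1$ vanishes at some $x\in L$.  Applying \eqref{Dense} to this $x$ and any $M$ on which $w=1$, we see that $L$ meets $G$.

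    Next consider the disjoint closed sets
    \[A_0=\cl(D\setminus F_1)\subseteq D_0\setminus D_1\qquad\text{and}\qquad A_1=\cl(D\setminus F_0)\subseteq D_1\setminus D_0.\]
    Say a continuum $K\subseteq X_D$ meets both $X_{A_0}$ and $X_{A_1}$.  Then $K$ is a union of left blocks.  The corresponding subset of $D$ is connected and meets both $D_0$ and $D_1$, so it meets $D_0\cap D_1$.  Thus $K$ meets $G$.  By the cut wire theorem, $X_D\setminus G$ is therefore a disjoint union of closed sets $Z_i\supseteq X_{A_i}\setminus G$.  Take continuous $f:X_E\rightarrow[0,1]$ with $f=i$ on $Z_i\cup X_{A_i}$ and let
    \[a=(1-f)a_0+fa_1.\]

    Now take any $b=(L,L')\in D$.  If $b\notin F_1$ then $b\in D_0$ and $a|_L=a_0|_L$, so $a$ is already a solution on $\{b\}$.  The case $b\notin F_0$ is symmetric.  Otherwise $b\in F_0\cap F_1$, so $a[L]\subseteq J_b$ and, at each point of $L$, $a$ is within $\gamma$ of either $a_0$ or $a_1$.  Take $M\subseteq L$ of depth $t$ on which $w=0$.  As $M$ is connected and misses $G$, it lies in some $Z_i$ and hence $a|_M=a_i|_M$.  Thus $d_H(a[L],J_b)\leq\gamma/2$, by \eqref{Dense}.  By our choice of $\gamma$, rescaling $a$ over $D$ yields a solution on $D$.
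\end{proof}

Let us call a relatively open $U\subseteq\Omega_\Phi$ \emph{full} if, for every $(L,L')\in\Phi$, it contains the graph of a homeomorphism from $L$ onto $L'$.  For example, $\Omega_\Phi$ itself is full, by Theorem \ref{Bing}.

\begin{lemma}\label{Thinning}
    Say $U\subseteq\Omega_\Phi$ is full.
    \begin{enumerate}
        \item\label{Shrink} For some $\delta>0$, the set $U^\delta=\{z\in\Omega_\Phi:d(z,\Omega_\Phi\setminus U)>\delta\}$ is also full.
        \item\label{Thin} For any narrow $E$ and $\varepsilon>0$, we have a full $U'\subseteq U$ such that $\{y:(x,y)\in U'\}$ has diameter at most $\varepsilon$, for all $x\in X_E$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For each $b=(L,L')\in\Phi$, we have a homeomorphism from $L$ onto $L'$ whose graph lies in $U^{2\delta_b}$, for some $\delta_b>0$.  Composing it on both sides with homeomorphisms from Proposition \ref{Nearby}, we see that every pair close enough to $b$ has a homeomorphism whose graph lies in $U^{\delta_b}$.  So \eqref{Shrink} follows from the compactness of $\Phi$.

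    For \eqref{Thin}, take $\delta\leq\varepsilon$ such that $U^\delta$ is full and all right blocks have diameter at least $\delta$.  Take a $\delta$-map $q:Y_E\rightarrow\R$, set $J_{(L,L')}=q[L']$ and let
    \[V=(X_E\times\R)\setminus\{(x,q(y)):(x,y)\in\Omega_E\setminus U\}.\]
    If $(L,L')\in E$ and $k:L\rightarrow L'$ is a homeomorphism whose graph lies in $U^\delta$ then any continuous extension of $q\circ k$ is a solution on $\{(L,L')\}$.  So Lemma \ref{Gluing} yields a solution $p$ on $E$.  This means that $p[L]=q[L']$, for all $(L,L')\in E$, and that $p(x)\neq q(y)$, for all $(x,y)$ in the compact set $\Omega_E\setminus U$.  Thus we have $\gamma>0$ satisfying \eqref{EpsMap} for which
    \[T=\{(x,y)\in\Omega_E:|p(x)-q(y)|<\gamma\}\subseteq U.\]
    As $\Omega_E\setminus T$ is closed, $U'=U\setminus(\Omega_E\setminus T)$ is open in $\Omega_\Phi$.  It has the required small sections, by \eqref{EpsMap}.  It is also full, as nothing has changed for pairs outside $E$ and Theorem \ref{IS} applies to pairs in $E$.
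\end{proof}

We can now assemble homeomorphisms of individual blocks into a global one.

\begin{theorem}\label{Lifting}
    Every full $U\subseteq\Omega_\Phi$ contains the graph of some $g\in\Phi_\sH$.  In particular, $\Phi_\sH\neq\emptyset$.
\end{theorem}

\begin{proof}
    Cover $\Phi$ with finitely many narrow sets.  Apply Lemma \ref{Thinning} \eqref{Thin} to each of them in turn, do the same with the roles of $X$ and $Y$ exchanged, and then apply Lemma \ref{Thinning} \eqref{Shrink}.  Repeating this, we obtain full sets $U_n$ with $U_0=U$ and $\cl(U_{n+1})\subseteq U_n$ such that all horizontal and vertical sections of $U_{n+1}$ have diameter at most $2^{-n}$.  All sections of the compact set $Z=\bigcap_nU_n$ then have at most one point.  Whenever $(L,L')\in\Phi$ and $x\in L$, each $U_n$ meets $\{x\}\times L'$ and hence so does $Z$.  Likewise, $Z$ meets $L\times\{y\}$, for all $y\in L'$.  So $Z$ is the graph of a bijection taking each $L$ onto $L'$, which is a homeomorphism because $Z$ is compact.
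\end{proof}

\subsection{Steepness}

In a locally pseudolinear continuum, every sufficiently small nondegenerate subcontinuum is a block.  After multiplying $\mu$ by a constant, we may thus adopt the following conventions for the rest of the paper.
\begin{enumerate}
    \item \textbf{$X$ is a locally pseudolinear continuum with $\mu(X)\geq1$.}
    \item \textbf{Every nondegenerate subcontinuum of size at most $1$ is a block.}
    \item \textbf{Block relations on $X$ are taken to have blocks of size at most $1$.}
\end{enumerate}
For any such block relation $\Phi$ from $X$ to itself, $\Phi_\sH$ is a closed subset of $\sH(X)$.

\begin{corollary}\label{Stability}
    For all $c,\varepsilon>0$, we have $\delta>0$ with the following property.  If $g\in\sH(X)$ and $\Phi$ is a block relation on $X$ with blocks of size at least $c$ then
    \[\forall(L,L')\in\Phi\ \ d_H(g[L],L')<\delta\qquad\Rightarrow\qquad\exists h\in\Phi_\sH\ \ d(g,h)<\varepsilon.\]
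\end{corollary}

\begin{proof}
    The blocks with size in $[c,1]$ form a compact set.  So by Proposition \ref{Nearby} and the Lebesgue number lemma, we have $\delta>0$ such that any continuum within $\delta$ of one of these blocks is mapped onto it by a homeomorphism moving each point less than $\varepsilon$.  The condition on the left then makes $\{(x,y)\in\Omega_\Phi:d(g(x),y)<\varepsilon\}$ full, so Theorem \ref{Lifting} applies.
\end{proof}

For $s,t\in(0,1)$, let us call $g\in\Phi_\sH$ \emph{$(s,t)$-steep} if, for all subcontinua $M$ of left blocks,
\[\tag{Steep}\lambda(M)\geq s\qquad\Rightarrow\qquad\rho(g[M])>t.\]
By compactness, this is an open condition on $\Phi_\sH$ and, given $s$, every $g\in\Phi_\sH$ is $(s,t)$-steep for some $t$.  We call a block relation \emph{diagonal} if all its pairs have the form $(L,L)$.  The left blocks of any $\Phi$ define a diagonal block relation, as do the right blocks.

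\begin{lemma}\label{Squeeze}\
    \begin{enumerate}
        \item For any diagonal $\Delta$ and $s,t\in(0,1)$, we have $(s,t)$-steep $u\in\Delta_\sH$.
        \item For any $c,\varepsilon>0$, we have $t\in(0,1)$ such that, for all diagonal $\Delta$ with blocks of size at least $c$ and all $s\in(0,1)$, we have $(s,t)$-steep $u\in\Delta_\sH$ with $d(u,\id)<\varepsilon$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We may assume $s\leq t$.  Take $t'$ with $t<t'<\min(1,2t)$ and note that
    \[\{(L/s,L/t'):(L,L)\in\Delta\}\]
    is a block relation from $X/s$ to $X/t'$.  Theorem \ref{Lifting} thus yields a homeomorphism $\phi:X/s\rightarrow X/t'$ such that $M$ and $\phi(M)$ always lie in the same block of $\Delta$.  The graph $\Psi$ of $\phi$ is a block relation on $X$, so Theorem \ref{Lifting} also yields $u\in\Psi_\sH\subseteq\Delta_\sH$.  Any such $u$ is $(s,t)$-steep, as every continuum of depth at least $s$ lies in one of depth exactly $s$.  This proves (1).

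    In (2), for $t<1/4$ the blocks of $\Psi$ have size at least $c/2$.  Also the sizes of $M$ and $\phi(M)$ are within $2t$ of the size of the block of $\Delta$ containing them.  By \eqref{Whitney}, if $t$ is small enough in terms of $c$ and $\varepsilon$ alone then we can choose $u$ by applying Corollary \ref{Stability} to $\Psi$ and $\id$.
\end{proof}

The point of (2) is that $t$ does not depend on $s$.  By letting two homeomorphisms take turns, we can use this to get steepness at all scales simultaneously.

\begin{lemma}\label{VerySteep}
    Say $\Phi$ is a block relation on $X$, $\sigma\in(0,1)$ and $\Sigma:(0,1]\rightarrow(0,\infty)$ is a non-decreasing function with $\lim_{r\rightarrow0}\Sigma(r)=0$.  Then we have $g\in\Phi_\sH$ such that
    \[\lambda(M)>0\qquad\Rightarrow\qquad\rho(g[M])\geq\min(\Sigma(\lambda(M)),\sigma).\]
\end{lemma}

\begin{proof}
    Given a block relation $\Psi$ and a non-empty relatively open $O\subseteq\Psi_\sH$, call $t\in(0,1)$ \emph{available} in $O$ if $O$ contains an $(s,t)$-steep map, for every $s\in(0,1)$.  Any $h\in O$ is $(s,s')$-steep, for some $s'$, and then $u\circ h$ is $(s,t)$-steep whenever $u$ is $(s',t)$-steep for the diagonal relation on right blocks.  So by Lemma \ref{Squeeze}, every $t$ is available in $\Psi_\sH$ and some $t$ is available in each $O$.

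    Let $\Delta$ be the diagonal relation on the left blocks of $\Phi$ and set $O_0=\Phi_\sH$, $O'_0=\Delta_\sH$ and $t_0=\sigma$.  Given $O_j$, $O'_j$ and $t_j$ available in $O_j$, we choose the following in order:
    \begin{enumerate}
        \item $s_j$ available in $O'_j$,
        \item non-empty open $O_{j+1}\subseteq O_j$ consisting of $(s_j,t_j)$-steep maps,
        \item $t_{j+1}$ available in $O_{j+1}$,
        \item $r_j\in(0,2^{-j})$ with $\Sigma(r_j)\leq t_{j+1}$,
        \item non-empty open $O'_{j+1}\subseteq O'_j$ consisting of $(r_j,s_j)$-steep maps.
    \end{enumerate}
    We also ensure that each new open set has $d^*$-diameter at most $2^{-j}$ and has its closure inside the previous one.  We then have $u\in\bigcap_jO_j$ and $v\in\bigcap_jO'_j$, and $g=u\circ v$ is $(r_j,t_j)$-steep, for all $j$.  If $\lambda(M)>0$ then take the least $j$ with $r_j\leq\lambda(M)$.  Either $j=0$ and $\rho(g[M])>\sigma$, or $\rho(g[M])>t_j\geq\Sigma(r_{j-1})\geq\Sigma(\lambda(M))$.
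\end{proof}

A sufficiently steep map can be moved to any nearby block relation while retaining a lower bound on depths, and this bound can be made to start from as small a depth as we like.

\begin{proposition}\label{Key}
    For any block relation $\Phi$ on $X$ and $\beta\in(0,1)$, we have $g\in\Phi_\sH$ with the following property.  For every $\varepsilon>0$, we have $\delta>0$ such that, for all block relations $\Psi$ with $d_H(\Phi,\Psi)<\delta$ and all $s\in(0,1)$, we have $h\in\Psi_\sH$ with $d(g,h)<\varepsilon$ and
    \begin{equation}\label{KeyEq}
        \lambda_\Psi(M)\geq s\qquad\Rightarrow\qquad\rho_\Psi(h[M])>\min(\lambda_\Psi(M),1-\beta).
    \end{equation}
\end{proposition}

\begin{proof}
    Take $c>0$ such that the blocks of $\Phi$ have size at least $2c$.  By Lemma \ref{Squeeze} and the uniform continuity of $\mu$, we have a sequence $(t_n)_{n\geq1}$ in $(0,1)$ decreasing to $0$ with the following property: for every diagonal $\Delta$ with blocks of size at least $c$ and every $s\in(0,1)$, some $(s,t_n)$-steep $u\in\Delta_\sH$ satisfies $d(u,\id)<1/n$ and changes all depths by less than $1/n$.  Take $g$ from Lemma \ref{VerySteep} for
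    \[\sigma=1-\beta/2\qquad\text{and}\qquad\Sigma(r)=r+2/\min\{n:t_n\leq r\}.\]
    Given $\varepsilon>0$, fix $n>\max(4/\beta,2/\varepsilon)$ and note that
    \begin{equation}\label{Slack}
        \lambda_\Phi(M)\geq t_n\qquad\Rightarrow\qquad\rho_\Phi(g[M])\geq\min(\lambda_\Phi(M),1-\beta)+2/n.
    \end{equation}

    It suffices to show that if block relations $\Psi_k$ converge to $\Phi$ then $\Psi_k$ has the required property, for all large $k$.  We may assume their blocks have size at least $c$.  As $d_H(g[L],L')$ tends to $0$ uniformly over $(L,L')\in\Psi_k$, Corollary \ref{Stability} yields $g_k\in(\Psi_k)_\sH$ with $g_k\rightarrow g$.  For all large $k$, we have $d(g,g_k)<\varepsilon/2$ and
    \begin{equation}\label{Slack2}
        \lambda_{\Psi_k}(M)\geq t_n\qquad\Rightarrow\qquad\rho_{\Psi_k}(g_k[M])>\min(\lambda_{\Psi_k}(M),1-\beta)+1/n.
    \end{equation}
    Indeed, otherwise a subsequence of counterexamples $M$, together with their pairs of blocks, would converge to a counterexample to \eqref{Slack}.

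    For any such $k$ and any $s\in(0,1)$, the map $g_k$ is $(s,s')$-steep, for some $s'$.  Take $(s',t_n)$-steep $u$ as above for the diagonal relation on the right blocks of $\Psi_k$, and let $h=u\circ g_k$.  Then $d(g,h)<\varepsilon$.  If $\lambda_{\Psi_k}(M)\geq t_n$ then \eqref{KeyEq} follows from \eqref{Slack2}.  If instead $s\leq\lambda_{\Psi_k}(M)<t_n$ then $\rho_{\Psi_k}(h[M])>t_n>\lambda_{\Psi_k}(M)$, so again \eqref{KeyEq} holds.
\end{proof}

\section{The Pseudoarc and Its Relatives}

\subsection{Clopen Sets}

In this subsection we further assume that
\begin{center}
    \textbf{$A$ is a clopen subset of $\sH(X)$ and $\Theta$ is a block relation on $X$.}
\end{center}
Let us call a subset of $\sH(X)$ \emph{split} if it meets both $A$ and its complement.  Our aim is to show that $\Theta_\sH$ is not split.

For any $g\in\Theta_\sH$ and $r\in(0,1]$, let
\[\Phi(g,r)=\{(M,g[M]):M\in\sC L,\ (L,L')\in\Theta\text{ and }\mu(M)\mu(g[M])=r\mu(L)\mu(L')\}.\]
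The subcontinua of $L$ containing a given point form a chain along which $\mu(M)\mu(g[M])$ increases strictly and continuously from $0$ to $\mu(L)\mu(L')$.  Thus $\Phi(g,r)$ is a block relation.  If the blocks of $\Theta$ have size at least $c$ then those of $\Phi(g,r)$ have size at least $rc$.  We define
\[[g]_r=\Phi(g,r)_\sH.\]
Any $h\in[g]_r$ has the same image as $g$ on each union of left blocks of $\Phi(g,r)$.  It follows that $g\in[g]_r\subseteq[g]_{r'}\subseteq[g]_1=\Theta_\sH$ whenever $r\leq r'$, and that
\begin{equation}\label{Nested}
    h\in[g]_r\quad\text{and}\quad r\leq r'\qquad\Rightarrow\qquad\Phi(h,r')=\Phi(g,r').
\end{equation}
Moreover, each pair in $\Phi(g,r)$ lies inside a pair in $\Phi(g,r')$, and on each side the ratio of their sizes is at least $r/r'$.  So \eqref{Whitney} yields
\begin{equation}\label{Close}
    d_H(\Phi(g,r),\Phi(g,r'))\rightarrow0\quad\text{as}\quad r/r'\rightarrow1,\quad\text{uniformly in }g\in\Theta_\sH.
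\end{equation}

We will find split sets $[g]_r$ with $r$ arbitrarily small.  On its own this only makes one block in each pair small, so we restrict the maps $g$ in order to control which one it is.

\begin{lemma}\label{Descent}
    If $\Theta_\sH$ is split and $\beta\in(0,1)$ then we have a block relation $\Phi$, with right blocks of size less than $\beta$, such that $\Phi_\sH$ is a split subset of $\Theta_\sH$.
\end{lemma}

\begin{proof}
    For any $g\in\sH(X)$, the sizes of the continua $M$ with $\mu(g[M])\geq\beta$ are bounded away from $0$.  We can thus take $C>1$ so large that
    \[T=\{g\in\Theta_\sH:\mu(g[M])<\max(\beta,C\mu(M))\text{, for all }M\in\sC X\}\]
    is split.  If $g\in T$ and $\mu(g[M])\geq\beta$ then $\mu(M)\mu(g[M])>\beta^2/C$.  So if $g\in T$ and $r\leq\beta^2/C$ then the right blocks of $\Phi(g,r)$ have size less than $\beta$.  By \eqref{Nested}, it therefore suffices to show that sets of the form $[g]_r\cap T$ are split for arbitrarily small $r$.

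    Assume not.  Take $g_0\in T$ and $r_0=1$.  Given $g_k$ and $r_k$ such that $[g_k]_{r_k}\cap T$ is split, let
    \[m_k=\inf\{r\in(0,r_k]:[h]_r\cap T\text{ is split, for some }h\in[g_k]_{r_k}\}.\]
    Then choose $g_{k+1}\in[g_k]_{r_k}$ and $r_{k+1}\leq\min(r_k,m_k+2^{-k})$ such that $[g_{k+1}]_{r_{k+1}}\cap T$ is split.  Note $0<m_k\leq m_{k+1}\leq r_{k+1}\leq r_k$, so $(m_k)$ and $(r_k)$ have a common positive limit.

    Let $\Phi_k=\Phi(g_k,r_k)$, so $\Phi_k=\Phi(g_l,r_k)$, for all $l\geq k$, by \eqref{Nested}.  For each $x\in X$, the pairs in $\Phi_k$ whose left block contains $x$ are thus decreasing in $k$.  By \eqref{Close}, they converge uniformly in $x$ to their coordinatewise intersection.  These intersections form a compact set $\Phi_\infty$, which is the Hausdorff limit of $(\Phi_k)$.  Their entries are blocks, as $\inf_kr_k>0$, and every point lies in the left entry of exactly one of them.  Describing the same limit from the right, we see that $\Phi_\infty$ is a block relation.

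    Take $g$ from Proposition \ref{Key} for $\Phi_\infty$ and $\beta$.  Exchanging $A$ with its complement if necessary, we have $\varepsilon>0$ with $B(g,\varepsilon)\subseteq A$.  For each $k\geq1$, take
    \[h_k\in([g_k]_{r_k}\cap T)\setminus A\qquad\text{and}\qquad r'_k=(1-2^{-k})m_k.\]
    As $\Phi(h_k,r_k)=\Phi_k$, \eqref{Close} yields $\Phi(h_k,r'_k)\rightarrow\Phi_\infty$.  So we can fix $k$ such that Proposition \ref{Key} applies to $\varepsilon$ and $\Psi=\Phi(h_k,r'_k)$.  As $h_k\in T$ and $\Psi$ is compact, we have $s\in(0,1)$ with
    \begin{equation}\label{Margin}
        \mu(L')<\max(\beta,C(1-s)\mu(L)),\qquad\text{for all }(L,L')\in\Psi.
    \end{equation}
    We then have $h\in\Psi_\sH\cap A$ satisfying \eqref{KeyEq}.

    We claim that $h\in T$.  Certainly $h\in[h_k]_{r'_k}\subseteq\Theta_\sH$.  Take any $M\in\sC X$.  If $M$ is a union of left blocks of $\Psi$ then $h[M]=h_k[M]$ and the required inequality holds because $h_k\in T$.  Otherwise $M\subseteq L$, for some $(L,L')\in\Psi$, and \eqref{KeyEq} leaves three possibilities.
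    \begin{enumerate}
        \item If $\lambda_\Psi(M)<s$ then $\mu(h[M])\leq\mu(L')<\max(\beta,C\mu(M))$, by \eqref{Margin}.
        \item If $\rho_\Psi(h[M])>1-\beta$ then $\mu(h[M])<\beta\mu(L')\leq\beta$.
        \item If $\rho_\Psi(h[M])>\lambda_\Psi(M)$ then $\mu(h[M])<\mu(L')\mu(M)/\mu(L)\leq\max(\beta,C\mu(M))$, again by \eqref{Margin}.
    \end{enumerate}
    This proves the claim.  But now $h$ and $h_k$ show that $[h_k]_{r'_k}\cap T$ is split, even though $r'_k<m_k$, a contradiction.
\end{proof}

\begin{theorem}\label{NotSplit}
    The set $\Theta_\sH$ is either contained in $A$ or disjoint from $A$.
\end{theorem}

\begin{proof}
    Say $\Theta_\sH$ is split.  Applying Lemma \ref{Descent} to the clopen set $A^{-1}$ and the inverse block relation, we see that it also holds with left blocks in place of right blocks.  Using the two versions alternately, we obtain block relations $\Theta_n$ such that the closed sets $(\Theta_n)_\sH$ are split and decreasing, and such that the blocks of $\Theta_n$ have diameter at most $1/n$ on the right for odd $n$ and on the left for even $n$.  So if $g,h\in(\Theta_n)_\sH$ then $d(g,h)\leq1/n$ when $n$ is odd and $d(g^{-1},h^{-1})\leq1/n$ when $n$ is even.  As $d^*$ is complete, these sets shrink to a single point of $\sH(X)$.  This point lies on the boundary of the clopen set $A$, a contradiction.
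\end{proof}

\subsection{Dimension One}

It only remains to combine the two bounds.

\begin{theorem}\label{Main}
    For every locally pseudolinear continuum $X$,
    \[\dim\sH(X)=\dim\sH(X)^\omega=1.\]
\end{theorem}

\begin{proof}
    By Theorem \ref{HBrittle} and Corollary \ref{BrittlePower}, $\dim\sH(X)\leq\dim\sH(X)^\omega\leq1$.  Conversely, consider the diagonal block relation $\Delta=\{(L,L):\mu(L)=1\}$.  Lemma \ref{Squeeze} yields a $(\frac{1}{4},\frac{1}{2})$-steep $u\in\Delta_\sH$, which is necessarily different from $\id\in\Delta_\sH$.  By Theorem \ref{NotSplit}, no clopen set separates $u$ from $\id$, so $\sH(X)$ is not zero dimensional.
\end{proof}

All nondegenerate proper subcontinua of the pseudocircle and the pseudosolenoids are pseudoarcs, so these continua are locally pseudolinear.  The same is true of the circle of pseudoarcs from \cite{BJ59} and the more general curves of pseudoarcs from \cite{Lew85}.  Indeed, each of these has a continuous decomposition into pseudoarcs such that every subcontinuum either lies in one of them or contains one of them.

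By \cite{HO16}, every nondegenerate homogeneous plane continuum is a circle, a pseudoarc or a circle of pseudoarcs.  So the circle is the only one whose autohomeomorphism group is infinite dimensional, while the other two groups have dimension one.  In particular, we have the following.

\begin{theorem}
    The autohomeomorphism group of the pseudoarc is one dimensional.
\end{theorem}

\end{document}
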